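# Bulk Compressibility and Equation of State from a Condensed Photon Gas in a Box

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far a gas yields to a force is a direct probe of its equation of state. For a two-dimensional gas of photons, this response has been measured by tilting a box trap. Its conversion into a bulk compressibility rests on the local density approximation and stops at the condensation threshold. Here we remove this restriction for the ideal Bose gas in a square hard-wall box of side $L$. We prove that the center of mass, taken with the fixed weight $1+4\cos(2\pi y/L)$, gives the response $\partial n/\partial\mu$ of the infinite gas to better than 0.73%. The bound holds at every photon number, temperature and box size, and for any photon-number statistics. In the grand-canonical regime, the same images give the bulk chemical potential, density and compressibility with the same accuracy. The divergent compressibility of the deeply degenerate gas can therefore be followed in a box of fixed size.

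---

Equations of state (EOS) of quantum gases are usually inferred from density images. The link is the local density approximation (LDA), which treats each part of a trapped cloud as a piece of an infinite system [1,2]. It fails when the correlation length becomes comparable to the sample, and this is where the thermodynamic response is often largest.

Photons in dye-filled microcavities form a nearly ideal two-dimensional (2D) Bose gas [3]. Busley *et al.* [4] confined such a gas in a square box, added a potential $U_0x/L$, and obtained the isothermal compressibility $\kappa_T=n^{-2}(\partial n/\partial\mu)_T$ from the LDA relation

$$
\frac{\partial n}{\partial\mu}\simeq-\frac{12}{L^3}\,\frac{d}{dU_0}\int x\,n(x,y)\,dx\,dy\,\Big|_{U_0=0}. \tag{1}
$$

Their data rise steeply as the gas becomes degenerate, suggesting the divergence expected for the infinite ideal gas. However, their extraction of $\kappa_T$ and of the EOS ends at $n\simeq2.6\ \mu\mathrm m^{-2}$, where the finite system condenses.

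Later experiments probed the response of a photon condensate to its dye reservoir [5] and the critical growth of the correlation length [6]. The critical exponents of ideal gases have been classified in the thermodynamic limit [7], and the thermodynamics of the finite 2D box is known in detail [8,9]. We are not aware of a method that recovers the bulk compressibility from the mechanical response of the condensed box.

Here we give such a method. It uses the same tilt and the same images as Ref. [4], and inserts one fixed weight into Eq. (1). The work is theoretical, and the proofs are in the Supplementary Information.

We consider noninteracting bosons of mass $m$ at temperature $T$ in the hard-wall square $|x|,|y|\le L/2$. The levels are $\varepsilon(j^2+k^2)$ with $j,k\ge1$ and $\varepsilon=\pi^2\hbar^2/2mL^2$. We write $b=\varepsilon/k_BT=\pi\lambda^2/4L^2$, where $\lambda$ is the thermal wavelength. The state may be any mixture of canonical Gibbs states with finite mean photon number. This covers the canonical and grand-canonical limits and the crossover produced by a finite dye reservoir [10].

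Let $N_0$ be the mean occupation of the lowest mode. The infinite gas obeys

$$
n\lambda^2=\ln(1+N_0),\qquad \frac{\partial n}{\partial\mu}=\nu N_0,\qquad N_0=\frac1{e^{-\mu/k_BT}-1}, \tag{2}
$$

where $\nu=m/2\pi\hbar^2$ is the density of states per area. We compare the box with the infinite gas that has the same $N_0$. In the grand-canonical ensemble, this means the same $\mu$ measured from the lowest level. The symbol $n$ without arguments denotes the density of this infinite gas, which is far below $N/L^2$ when the box is deeply condensed.

Our main result concerns the weighted response

$$
\boxed{\;S=-\frac{12}{L^3}\,\frac{d}{dU_0}\int x\Big[1+4\cos\frac{2\pi y}{L}\Big]n(x,y)\,dx\,dy\,\Big|_{U_0=0}\;} \tag{3}
$$

**For every photon number, temperature, box size and number statistics,**

$$
0.99277\ldots=\frac{6(15-\pi^2)}{\pi^3}\;<\;\frac{S}{\partial n/\partial\mu}\;<\;1.005 . \tag{4}
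$$

The lower constant is sharp and is approached as $N_0\to\infty$. In that limit the unweighted Eq. (1) returns only 33% of the bulk value. Evaluating Eq. (3) requires no fit and no knowledge of $T$, $\mu$ or $m$. Wherever the LDA is valid, with or without interactions, the induced density does not depend on $y$. The cosine then averages out, and Eq. (3) reduces to Eq. (1).

The bound follows from an exact representation. Let $p_\ell$ be the probability of finding at least $\ell$ photons in the lowest mode, so that $\sum_{\ell\ge1}p_\ell=N_0$. Then

$$
S=\nu\sum_{\ell\ge1}p_\ell\,\Psi(\ell b), \tag{5}
$$

where the kernel $\Psi$ depends only on the single-particle problem. The right side of Eq. (1) has the same form with another kernel $\Phi$. A perfect measurement would have a kernel equal to 1, and Table I shows how close the two come.

**Table I. Kernels of the plain and the weighted center of mass.** The argument is $t=\pi u^2$, so that $u=\sqrt\ell\,\lambda/2L$. The entries are values of the closed forms in Eq. (S7).

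| $u$ | 0 | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 | 0.30 | 0.35 | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|
| $\Phi$ | 1 | 0.828 | 0.700 | 0.605 | 0.533 | 0.478 | 0.437 | 0.405 | 0.331 |
| $\Psi$ | 1 | 1.00073 | 1.00180 | 1.00236 | 1.00226 | 1.00158 | 1.00052 | 0.99924 | 0.99278 |

The weight triples the contribution of the modes that have no node along $y$. At small $u$, this cancels the wall correction in $\Phi=1-4u+O(u^2)$ exactly. At large $u$, it turns $0.331$ into $0.993$. Reference [4] plots its results against $N/L^2$, which the walls also reduce, so the two deficits partly compensate below threshold. Deep in the condensed phase no such compensation remains.

Shaping a measurement kernel by combining weights is the idea behind Backus–Gilbert inversion [11]. In the present problem it can be carried to any precision: for each $\delta>0$ there is a smooth weight, depending only on $x/L$ and $y/L$, whose relative error is below $\delta$ for all parameters.

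We next turn to the EOS, taking the gas to be grand canonical. The bulk density is logarithmic in $N_0$, so a linear image average alone cannot give it. We therefore use a photon count in the untilted box that is blind to the condensate,

$$
N_w=\int\Big[1+\cos\tfrac{2\pi x}{L}+\cos\tfrac{2\pi y}{L}-8\cos\tfrac{2\pi x}{L}\cos\tfrac{2\pi y}{L}\Big]n(x,y)\,dx\,dy ,
$$

and combine it with $S$:

$$
\hat\mu=-k_BT\ln\Big(1+\frac{\nu}{S}\Big),\qquad
\hat n=\frac{N_w}{L^2}+\frac{C(S/\nu)}{\lambda^2},\qquad
\hat\kappa_T=\frac{S}{\hat n^2}. \tag{6}
$$

The function $C$ is given in Eq. (S10). It corrects for the discreteness of the low-lying levels using Bose statistics, and it is small whenever $bN_0\ll1$.

**Each of $\hat\mu$, $\hat n$ and $\hat\kappa_T$ equals its bulk value to better than 0.73%, at every density.** The chemical potential is obtained on an absolute scale, with no stitching of profiles.

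Since $S$ grows as $\nu k_BT/|\mu|$ when $\mu\to0$, the bulk divergence can be followed without enlarging the box. For $\lambda=1.47\ \mu$m, the limit of Ref. [4] corresponds to $n\lambda^2=5.6$. A condensate of $10^4$ photons gives access to the bulk state with $n\lambda^2=9.2$, whose compressibility is about 14 times larger. The price is shot noise. Relative to the signal, it exceeds that of Eq. (1) by a factor of 3 in a uniform gas and by $\sqrt{13}/3\simeq1.2$ in a pure condensate.

Two departures from the idealized measurement can be controlled as well.

- **Finite depth.** Removing all modes above the trap depth $1.4\,k_BT$, as in the model of Ref. [4], changes $S/\nu$ by less than 0.9 photons at any grand-canonical filling.
- **Finite tilt.** Replacing the derivative in Eq. (3) by a quotient at $U_0=\eta\varepsilon$ adds a relative error of at most $0.02\,\eta^2+O(\eta^4)$, uniformly in $N$, $T$ and $L$. The linear window thus stays open at condensation, whereas the LDA condition $U_0\lesssim|\mu|$ closes it. For $L=40\ \mu$m, $\varepsilon/k_B\simeq0.3$ K.

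Equation (4) does not cover soft walls, mirror roughness or interactions, so we do not claim its accuracy for existing data. By a mean-field estimate, interactions of dimensionless strength $\tilde g$ are negligible while $\tilde gN_0\ll1$, and Ref. [4] quotes $\tilde g\le10^{-6}$. For any separable, reflection-symmetric trap, Eq. (5) holds with that trap's own kernel. One single-particle calculation then bounds the error of a chosen weight at all photon numbers.

We have shown that the mechanical response of a finite photon gas determines the compressibility and EOS of the infinite gas on both sides of the condensation threshold. Natural next steps are weights adapted to the soft-walled traps of Refs. [6,7], and the crossover in which interactions cut off the divergence.

## References

1. T.-L. Ho and Q. Zhou, Nat. Phys. **6**, 131 (2010).
2. M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).
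3. J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).
4. E. Busley *et al.*, Science **375**, 1403 (2022); arXiv:2112.12787.
5. F. E. Öztürk, F. Vewinger, M. Weitz, and J. Schmitt, Phys. Rev. Lett. **130**, 033602 (2023).
6. L. Kleebank *et al.*, *Observation of critical scaling in the Bose gas universality class*, arXiv:2511.14754.
7. A. Camacho-Guardian *et al.*, *Universal critical behavior in ideal Bose–Einstein condensation*, arXiv:2606.11338.
8. H. Li, Q. Guo, J. Jiang, and D. C. Johnston, *Thermodynamics of the noninteracting Bose gas in a two-dimensional box*, arXiv:1508.07656.
9. W. Cho, S.-W. Kim, and J.-H. Park, *Two-dimensional Bose–Einstein condensate under pressure*, arXiv:1409.4277.
10. J. Klaers, J. Schmitt, T. Damm, F. Vewinger, and M. Weitz, Phys. Rev. Lett. **108**, 160403 (2012).
11. G. Backus and F. Gilbert, Geophys. J. R. Astron. Soc. **16**, 169 (1968).
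12. A. Dalgarno and J. T. Lewis, Proc. R. Soc. A **233**, 70 (1955).
13. F. M. Fernández and E. A. Castro, Physica A **111**, 334 (1982); F. M. Fernández, *Introduction to Perturbation Theory in Quantum Mechanics* (CRC Press, 2001).
14. C. Weiss and M. Wilkens, Opt. Express **1**, 272 (1997).
15. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
17. I. M. Gelfand and B. M. Levitan, Dokl. Akad. Nauk SSSR **88**, 593 (1953).

## Supplementary Information

### Response of the box modes

We measure lengths in $L$ and energies in $\varepsilon$, and set $\eta=U_0/\varepsilon$. Motion along $x$ is governed by $-\pi^{-2}\partial_x^2+\eta x$ on $|x|\le\frac12$. At $\eta=0$ the modes are $\psi_j=\sqrt2\sin[\pi j(x+\frac12)]$, with densities $\rho_j=1-(-1)^j\cos2\pi jx$.

The first-order correction has a closed form, as in the Dalgarno–Lewis method [12]. With $v=\frac14-x^2$, the function

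$$
\varphi_j=\frac{v\psi_j'+x\psi_j}{4j^2}
$$

vanishes at the walls, is orthogonal to $\psi_j$ by parity, and solves $(-\pi^{-2}\partial_x^2-j^2)\varphi_j=-x\psi_j$. Hence $\partial_\eta\rho_j=2\psi_j\varphi_j$. For a smooth weight $h$, integration by parts gives

$$
\int h\,\partial_\eta\rho_j\,dx=-\frac1{4j^2}\int\frac{(v^2h)'}{v}\,\rho_j\,dx . \tag{S1}
$$

For $h=x$ we have $(v^2h)'/v=\frac14-5x^2$. Using $\int x^2\rho_j\,dx=\frac1{12}-\frac1{2\pi^2j^2}$, we recover the known Stark response of a square well [13],

$$
\partial_\eta\langle x\rangle_j=-\frac{\pi}{48}w_j,\qquad w_j=\frac{30}{\pi^3j^4}-\frac{2}{\pi j^2}. \tag{S2}
$$

Here $w_1=0.330926\ldots$. The numbers $\omega_j=-w_j$ are positive and decreasing for $j\ge2$, with $\omega_2=0.098683\ldots$ and $\omega_3=0.058790\ldots$. The values $\zeta(2)=\pi^2/6$ and $\zeta(4)=\pi^4/90$ give $\sum_jw_j=0$.

The functions $\gamma_k(y)=-2(-1)^k\cos2\pi ky$ satisfy $\int\gamma_k\rho_{k'}\,dy=\delta_{kk'}$, and the bracket in Eq. (3) is $1+2\gamma_1$. The levels are even in $\eta$, so the mode occupations $N_{jk}$ do not change at first order. Restoring units with $\nu=\pi/4\varepsilon L^2$, we find

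$$
S=\nu\sum_{j,k\ge1}w_j\,(1+2\delta_{k1})\,N_{jk}. \tag{S3}
$$

The interchange of sum and derivative is justified in the section "Finite tilt".

### Photon statistics and the response kernel

Let $Z_N$ be the canonical partition function. Removing $\ell$ photons from a mode of energy $E$ maps the $N$-photon configurations with at least $\ell$ photons in that mode one-to-one onto all $(N-\ell)$-photon configurations. The probability of finding at least $\ell$ photons in the mode is therefore $e^{-\ell bE}Z_{N-\ell}/Z_N$ [14].

Averaging over any distribution of $N$ and summing over $\ell$ gives

$$
N_{jk}=\sum_{\ell\ge1}p_\ell\,e^{-\ell b(j^2+k^2-2)}. \tag{S4}
$$

Define

$$
q_k=e^{-t(k^2-1)},\qquad \sigma(t)=\sum_{k\ge2}q_k,\qquad A(t)=\sum_{j\ge1}w_jq_j .
$$

Equations (S3) and (S4) give Eq. (5), with

$$
\Psi=A\,(3+\sigma),\qquad\Phi=A\,(1+\sigma). \tag{S5}
$$

Thus $S/\nu N_0$ is an average of values of $\Psi$. Equation (4) follows once we show that $3w_1<\Psi(t)<1.005$ for all $t>0$.

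As $t\to\infty$, $\Psi\to3w_1$ and $\Phi\to w_1$ exponentially fast. Since $p_\ell\le1$, these are also the limits of the two averages as $N_0\to\infty$ at fixed $b$.

### Bounds on the kernel

Write $t=\pi u^2$. We treat $u\le0.35$ and $u\ge0.35$ separately.

*Small arguments.* Poisson summation gives

$$
\Theta(t)\equiv\sum_{k\ge1}e^{-tk^2}=\frac{1-u}{2u}+r(t),\qquad r=\frac1u\sum_{i\ge1}e^{-\pi i^2/u^2}. \tag{S6}
$$

For $u\le0.35$, the remainder $r$ is increasing and smaller than $2.2\times10^{-11}$. Integrating $\Theta$ once and twice produces the sums over $j^{-2}e^{-tj^2}$ and $j^{-4}e^{-tj^2}$, so that

$$
e^{-t}A=-\frac{5t}{\pi}+\frac2\pi\int_0^t\Theta(t')\,dt'+\frac{30}{\pi^3}\int_0^t(t-t')\,\Theta(t')\,dt'=2uP(u)+r_A .
$$

Here $0\le r_A\le tr$ and

$$
P(u)=1-3u+\frac{10}{\pi}u^2-\frac{15}{4\pi}u^3 .
$$

Inserting this into Eq. (S5), we find that $\Psi$ and $\Phi$ differ by less than $10^{-10}$ from

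$$
\Psi_0=e^tPB,\qquad \Phi_0=e^{2t}(1-u)P,\qquad\text{where } B=(1-u)e^t+4u . \tag{S7}
$$

We now bound the second $u$-derivative of $\ln\Psi_0=\pi u^2+\ln P+\ln B$.

In terms of $s=0.35-u\ge0$, and with rounded coefficients,

$$
\begin{aligned}
P&=0.28875+1.21050\,s+1.92975\,s^2+1.19366\,s^3,\\
P'^2-PP''&=0.351+2.604\,s+7.448\,s^2+9.214\,s^3+4.274\,s^4,\\
5P^2&=0.417+3.495\,s+12.90\,s^2+26.81\,s^3+33.07\,s^4+\cdots .
\end{aligned}
$$

The omitted terms are positive. Comparing coefficients shows that $-5\le(\ln P)''\le0$.

For the last factor,

$$
B''=2\pi e^t\,[\,1-3u+2\pi u^2(1-u)\,].
$$

On our interval the bracket lies between $1-3u+4u^2>0$ and $1-\pi u^2\le e^{-t}$. Hence $0<B''\le2\pi$. With $B(0)=1$ and $B'(0)=3$, this gives $3\le B'\le3+2\pi u$ and $B\ge1+3u$. Consequently

$$
-9\le-\Big(\frac{B'}{B}\Big)^2\le(\ln B)''\le\frac{2\pi}{B}-\frac9{B^2}\le\frac{\pi^2}{9}.
$$

Adding the three contributions yields $|(\ln\Psi_0)''|<8$.

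Linear interpolation between points spaced by $0.05$ therefore reproduces $\ln\Psi_0$ to within $8(0.05)^2/8=0.0025$. At the eight finite points of Table I, $\ln\Psi_0$ lies between $-0.00077$ and $0.00237$. We conclude that

$$
0.9967<\Psi<1.0049\qquad(u\le0.35). \tag{S8}
$$

*Large arguments.* For $u\ge0.35$ we have

$$
q_2<0.3153,\qquad q_3<0.0461,\qquad\sum_{k\ge4}q_k<0.0033,\qquad\sigma<0.365 .
$$

Multiplying out Eq. (S5) gives

$$
\Psi-3w_1=q_2\,(w_1-3\omega_2-\omega_2q_2)+\sum_{k\ge3}q_k\,(w_1-3\omega_k-\omega_2q_2-\omega_k\sigma).
$$

The first bracket is positive, because $w_1-3\omega_2>0.0348$ while $\omega_2q_2<0.0312$. Each of the other brackets exceeds $0.1545-0.0312-0.0215>0$. Thus $\Psi>3w_1$.

For the upper bound, the first term is at most $(w_1-3\omega_2)^2/4\omega_2<0.0031$. The term $k=3$ is less than $0.1546\times0.0461$, and the remaining terms total less than $0.331\times0.0033$. Hence

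$$
3w_1<\Psi<1.0042\qquad(u\ge0.35). \tag{S9}
$$

Equations (S8) and (S9) prove Eq. (4).

### Weights of arbitrary accuracy

Let $d_j$ be a finite real sequence with $\sum_jd_j=0$, and define

$$
h(x)=-\frac1{v(x)^2}\int_0^xv(x')\sum_j4j^2d_j\,\gamma_j(x')\,dx' .
$$

Since $\int_{-1/2}^{1/2}v\gamma_j\,dx=1/\pi^2j^2$, the integral vanishes at both walls. Its derivative vanishes there too, so $h$ is smooth on the closed interval. Equation (S1) gives $\int h\,\partial_\eta\rho_j\,dx=d_j$.

A multiple of the weight $h(x)\gamma_k(y)$ therefore measures $N_{jk}-N_{1k}$. A second weight of this kind measures $N_{k1}-N_{11}$. Because $N_{1k}=N_{k1}$, their sum measures $N_{jk}-N_{11}$. By Eq. (S4), we can thus add to the kernel any finite linear combination of the functions $q^{j^2+k^2-2}-1$, where $q=e^{-t}$.

Müntz's theorem states that the constant function and the powers $q^a$, for a set of distinct positive integers $a$ with $\sum1/a=\infty$, span a dense subspace of $C[0,1]$ [15]. Our exponents qualify. Every prime congruent to 1 modulo 4 is a sum of two positive squares, and the reciprocals of these primes have a divergent sum.

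The function $1-\Psi$ is continuous in $q\in[0,1]$ and vanishes at $q=1$. Choose a combination $Q$ of the allowed powers within $\delta/2$ of it. Then $Q-Q(1)$ is an admissible addition to the kernel, and it brings the kernel within $\delta$ of 1 for all $t$.

### Bulk density and chemical potential

In the grand-canonical ensemble, $p_\ell=z^\ell$ with $z=N_0/(1+N_0)$. The count $N_w$ gives the mode $(j,k)$ the weight $1+\frac12\delta_{j1}+\frac12\delta_{k1}-2\delta_{j1}\delta_{k1}$. Therefore

$$
N_w=\sum_{\ell\ge1}z^\ell\,\sigma(\ell b)\,[\sigma(\ell b)+3].
$$

Using $n\lambda^2=\sum_\ell z^\ell/\ell$ and $\lambda^2/L^2=4b/\pi$, we obtain the exact identity

$$
n\lambda^2=\frac{\lambda^2N_w}{L^2}+C(N_0),\qquad
C(N_0)=\sum_{\ell\ge1}\frac{c(\ell b)}{\ell}\Big(\frac{N_0}{1+N_0}\Big)^\ell, \tag{S10}
$$

where $c(t)=1-(4t/\pi)\,\sigma(\sigma+3)$.

We claim that $0\le c\le\min(1,9u^2)$. The bound $c\le1$ is immediate.

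For $u\le0.35$, Eq. (S6) gives

$$
c=9u^2-2Y-Y^2,\qquad Y=(e^t-1)(1-u)+2ue^tr\ge0 .
$$

On this interval $e^t-1\le t(1+0.66u)$. The first term of $Y$ is thus at most $t(1-0.34u)$, and the exponentially small second term is below $0.34ut$. Hence $Y\le t$, and $0\le2Y+Y^2\le7.5u^2$, which proves the claim there.

For $u\ge0.35$, we have $9u^2>1$. Each $tq_k$ with $k\ge2$ decreases for $t\ge\frac13$, so $t\sigma(\sigma+3)$ is at most its value at $u=0.35$. That value is below $0.48<\pi/4$, so $c\ge0$.

In particular, $0\le C\le9bN_0/\pi$.

Now let $\theta=S/\nu N_0$. Since $0\le c\le1$, the error $(\hat n-n)\lambda^2=C(\theta N_0)-C(N_0)$ lies between $0$ and $\ln(1+\theta N_0)-\ln(1+N_0)$. Concavity of the logarithm then gives three statements:

- $\hat n/n$ lies between $1$ and $\theta$;
- $\hat\mu/\mu$ lies between $1$ and $1/\theta$;
- $\hat\kappa_T/\kappa_T=\theta\,(n/\hat n)^2$ lies between $\theta$ and $1/\theta$.

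By Eq. (4), both $\theta$ and $1/\theta$ differ from 1 by less than $0.0073$.

### Finite depth and imperfect thermalization

Suppose that the occupations differ from thermal ones by a rapidly decaying function $\Delta f(E)$ of the mode energy $E=j^2+k^2$, with total variation $\mathcal V$. Let $K_j$ be the number of $k\ge1$ with $j^2+k^2\le E$. Since $\sum_jw_j=0$, the accumulated coefficient in Eq. (S3) is

$$
W(E)=\sum_{j^2+k^2\le E}w_j(1+2\delta_{k1})=\sum_{j\ge2}\omega_j(K_1-K_j)+2\sum_{j\le K_1}w_j .
$$

The last term lies between $0$ and $2w_1$. In the first term,

$$
0\le K_1-K_j\le1+\min\big(j^2/\sqrt E,\ \sqrt E\big),\qquad\omega_j<\frac{2}{\pi j^2}.
$$

Bounding the resulting sum by an integral gives $0\le W\le3w_1+4/\pi<2.27$.

Summation by parts shows that $S/\nu-N_0$ changes by $-\int_2^\infty(W-1)\,d\Delta f$. The magnitude of this change is at most $1.27\,\mathcal V$.

If all modes more than $V_0$ above the lowest one are removed from a grand-canonical gas, then $\mathcal V\le2/(e^{V_0/k_BT}-1)$. For $V_0=1.4\,k_BT$ the change is below $0.9$. In such a trap, $\nu N_0$ is the bulk density response to lowering the floor while the rim is held fixed.

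### Finite tilt

Let $e_j(\eta)$ be the levels along $x$. The unperturbed level $j^2$ is isolated by the distance $R_j$, where $R_1=3$ and $R_j=2j-1$ for $j\ge2$. The perturbation has norm $|\eta|/2$. By analytic perturbation theory [16], $e_j$ is analytic for $|\eta|<R_j$ and satisfies $|e_j-j^2|\le R_j/2$ there. It is even in $\eta$, and Cauchy's estimate bounds its coefficient of $\eta^{2i}$ by $R_j^{1-2i}/2$.

The first terms are known [13]. With $a_j=(\pi j)^{-2}$,

$$
e_j=j^2+\frac{1-15a_j}{48j^2}\,\eta^2+\frac{1-210a_j+1980a_j^2}{2304\,j^6}\,\eta^4+O(\eta^6j^{-5}). \tag{S11}
$$

By the Hellmann–Feynman theorem, the finite-tilt version of Eq. (S2) is $w_j(\eta)=-48e_j'(\eta)/\pi\eta$. For $j\ge2$, Eq. (S11) and the bound $\omega_j>0.39/j^2$ give, uniformly in $j$,

$$
\Big|\frac{w_j(\eta)}{w_j}-1\Big|\le0.013\,\eta^2+O(\eta^4),\qquad
\Big|\frac{e_j-e_1}{j^2-1}-1\Big|\le0.005\,\eta^2+O(\eta^4). \tag{S12}
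$$

The Gelfand–Levitan trace formula [17] states that, for a smooth zero-mean potential $V$ on $[0,\pi]$ with Dirichlet conditions,

$$
\sum_j(e_j-j^2)=-\frac{V(0)+V(\pi)}{4}.
$$

For a centered linear potential the right side is zero. The series converges uniformly for complex $|\eta|\le2$, so it may be differentiated term by term. This gives $\sum_jw_j(\eta)=0$.

The tilt does not affect motion along $y$, and the argument leading to Eq. (S4) applies to the tilted levels. The quotient at finite tilt is therefore given exactly by Eqs. (5) and (S5), with the $p_\ell$ of the tilted box and with $A$ replaced by

$$
A_\eta(t)=\sum_{j\ge2}\big[-w_j(\eta)\big]\Big(1-e^{-t[e_j(\eta)-e_1(\eta)]}\Big).
$$

For small $\eta$ every term is positive. Rescaling the argument of the concave function $1-e^{-t}$ by a factor changes its value by at most that factor. Equation (S12) therefore yields

$$
\Big|\frac{A_\eta(t)}{A(t)}-1\Big|\le0.02\,\eta^2+O(\eta^4)\qquad\text{for all }t>0,
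$$

with an absolute constant in the remainder. This is the finite-tilt bound of the main text, with $N_0$ taken in the tilted box.

Finally, $\sum_\ell|p_\ell(\eta)-p_\ell(0)|\to0$ as $\eta\to0$. For a fixed number distribution this follows by dominated convergence, and in the grand-canonical case it follows from $p_\ell=z^\ell$. The limit $\eta\to0$ may thus be taken inside the sum, which justifies Eq. (S3).
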